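\documentclass[a4paper,10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.3in]{geometry}
\usepackage[colorlinks,linkcolor=blue,citecolor=red]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\rr}{\mathbb{R}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\eps}{\varepsilon}
\newcommand{\gm}{\gamma}
\newcommand{\dvg}{\operatorname{div}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\essosc}{\operatornamewithlimits{ess\,osc}}

\begin{document}

\title[H\"older regularity of signed solutions: a short proof]
{A short proof of the H\"older regularity of signed solutions to Trudinger's equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
By a theorem of B\"ogelein, Duzaar and Liao, bounded weak solutions of arbitrary sign
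to equations with measurable coefficients modeled on
\[
\partial_t\big(|u|^{p-2}u\big)-\Delta_pu=0,\qquad p>1,
\]
are locally H\"older continuous. We give a short, self-contained proof. It makes no
distinction between solutions near zero and away from zero, and it takes nothing from
the regularity theory of the parabolic $p$-Laplacian. The main step is an expansion of
positivity that is uniform in the level from which positivity is measured. It follows
from one energy estimate and the inequalities of Poincar\'e and Sobolev on time slices.
\end{abstract}

\maketitle
{\small\tableofcontents}

\section{Introduction and Main Result}

Given an open set $E\subset\rr^N$ and $T>0$, put $E_T=E\times(0,T]$. This note concerns
the equation
\begin{equation}\label{eq}
\partial_t\big(|u|^{p-2}u\big)-\dvg\mathbf A(x,t,u,Du)=0\quad\text{weakly in }E_T.
\end{equation}
Here $p>1$, and $\mathbf A\colon E_T\times\rr\times\rr^N\to\rr^N$ is a Carath\'eodory
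function such that, for some $C_o,C_1>0$,
\begin{equation}\label{structure}
\mathbf A(x,t,u,\xi)\cdot\xi\ge C_o|\xi|^p,\qquad
|\mathbf A(x,t,u,\xi)|\le C_1|\xi|^{p-1}
\end{equation}
for a.e.\ $(x,t)$ and all $(u,\xi)$. The choice $\mathbf A=|\xi|^{p-2}\xi$ gives
Trudinger's equation. The numbers $N,p,C_o,C_1$ are called the \emph{data}. The letter
$\gm$ stands for positive constants that depend on the data alone, not necessarily the
same at each occurrence.

\subsection{Interior Regularity}
With $\Gamma=\partial E_T\setminus(\overline E\times\{T\})$ and
$\mathcal K\subset E_T$ compact, write
\[
\dist_p(\mathcal K;\Gamma)=
\inf\big\{|x-y|+|t-s|^{\frac1p}:\ (x,t)\in\mathcal K,\ (y,s)\in\Gamma\big\}.
\]
We prove the following result, which is \cite[Theorem~1.1]{BDL}. Weak solutions are
defined in Section~\ref{S:def}.

\begin{theorem}[B\"ogelein, Duzaar, Liao]\label{Thm}
Let $p>1$. There are $\gm>1$ and $\beta\in(0,1)$, depending only on the data, with the
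following property. Every bounded, local, weak solution $u$ to
\eqref{eq}--\eqref{structure} in $E_T$ has a continuous representative, and
\[
|u(x_1,t_1)-u(x_2,t_2)|\le\gm\|u\|_{\infty,E_T}
\bigg(\frac{|x_1-x_2|+|t_1-t_2|^{\frac1p}}{\dist_p(\mathcal K;\Gamma)}\bigg)^{\beta}
\]
whenever $\mathcal K\subset E_T$ is compact and $(x_1,t_1),(x_2,t_2)\in\mathcal K$.
\end{theorem}

\begin{remark}
For $z_o=(x_o,t_o)$ let $Q_r(z_o)=B_r(x_o)\times(t_o-r^p,t_o]$. The theorem will follow
from the estimate
\begin{equation}\label{decay}
\essosc_{Q_r(z_o)}u\le\gm\|u\|_{\infty,Q_R(z_o)}\Big(\frac rR\Big)^\beta
\qquad\text{if }0<r\le R\text{ and }Q_R(z_o)\subset E_T.
\end{equation}
Letting $R\to\infty$ also recovers the Liouville theorem \cite[Corollary~1.1]{BDL} for
bounded solutions in $\rr^N\times(-\infty,T)$.
\end{remark}

\begin{remark}
In general the norm in \eqref{decay} cannot be replaced by the oscillation (compare
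Remark~1.1 in the March 2020 preprint of \cite{BDL}). Indeed, let $p>2$ and $0<r<1$, and
let $w$ be a time translate of the Barenblatt solution of $w_t=\Delta_pw$, bounded near
$t=0$, with $w(\cdot,0)\not\equiv0$ supported in $B_{r/2}$. For small $\eps$ the function
$u=(1+\eps w(x,\eps^{p-2}t))^{1/(p-1)}$ solves an equation of type
\eqref{eq}--\eqref{structure} in $Q_1(0)$, with $C_o,C_1$ depending only on $p$. As
$\eps\to0$ we have $(u-1)/\eps\to w(x,0)/(p-1)$ uniformly. So the ratio of the
oscillations of $u$ over $Q_r(0)$ and $Q_1(0)$ tends to $1$.
\end{remark}

\subsection{Novelty and Significance}
For non-negative solutions, H\"older continuity was derived in \cite{KSU,KLSU} with the
help of Trudinger's Harnack inequality \cite{Tr}. The sign restriction was removed in
\cite{BDL}. That paper also contains separate theorems on boundary regularity, which we do
not revisit.

The proof in \cite{BDL} has two regimes. While $u$ is near zero relative to its
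oscillation, it uses an expansion of positivity that requires an extremum of $u$ to be
small. For $p>2$ a further pair of alternatives, with four more lemmas, covers the case
where this requirement fails. Once $u$ is away from zero, the proof invokes the H\"older
estimates of DiBenedetto \cite{DB86} and of Chen and DiBenedetto \cite{CD} for degenerate
and singular equations of $p$-Laplace type. These are substantial theorems, even with the
later proofs in \cite{CV,GSV,HL,Liao}. The work on signed solutions for other powers
$|u|^{q-1}u$ also separates these regimes \cite{BDLS,CHSL,CGS,LS,Sk}; see the account in
\cite[Section~1.3]{CHSL}.

The proof below has a single regime and quotes no regularity theorem. If $u\ge\mu$ over a
ball of radius $\varrho$, then the natural time scale of the level $\mu+k$ is
\[
\big(1+|\mu|/k\big)^{p-2}\varrho^p,
\]
whatever the size and the sign of $\mu$. This scale appears heuristically in
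\cite[Remark~4.4]{BDL}. We let \emph{each level} run on its own scale, and obtain an
expansion of positivity with no condition on $\mu$ (Proposition~\ref{Prop:exp}).

What makes this possible is Lemma~\ref{Lm:shrink}, the main new step. Starting from one
time slice, it lowers the measure of a sublevel set by a fixed amount on every slice of a
later time window. It has one proof for all $p>1$. It takes the place of the logarithmic
estimates of \cite{DB} and of the exponential changes of variables of \cite{DGV}. Apart
from elementary inequalities, the cases $p\le2$ and $p>2$ are separated only in
Section~\ref{S:chain}, where the waiting times are added up.

The other ingredients are adapted from known ones.
\begin{itemize}
\item The energy estimate is essentially a case of \cite[Proposition~3.1]{BDL}. We prove
it by the convexity device of Alt and Luckhaus \cite{AL}.
\item Propagation in measure is classical; see \cite{LSU} and \cite[Lemma~4.1]{BDL}.
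\item Lemma~\ref{Lm:iso} and the iteration in Lemma~\ref{Lm:DG} go back to De Giorgi
\cite{DG}. The latter lemma is a variant of the De Giorgi lemmas in \cite[Chapter~3]{DGV}.
\item Lemma~\ref{Lm:shrink} has two close predecessors. Chen and DiBenedetto \cite{CD}
lower the measure on all slices in finitely many steps when $p<2$, by means of logarithmic
functionals. The parabolic intermediate value lemmas of \cite{CaV,Gu} play the energy
inequality against the isoperimetric inequality, as we do.
\item Intrinsic cylinders are due to DiBenedetto \cite{DB86}. The passage from expansion
of positivity to H\"older continuity follows \cite{GSV,Liao}.
\end{itemize}

\subsection{Notations and Definitions}\label{S:def}
We write $\phi(r)=|r|^{p-2}r$ with $\phi(0)=0$, and $r_+=\max\{r,0\}$. Balls $B_r$ are
centered at the origin. Throughout,
\[
\kappa=\min\{1,p-1\},\qquad\text{so that}\qquad p-\kappa=\max\{1,p-1\}.
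\]
As in \cite{BDL}, a \emph{local weak solution} is a function
$u\in C(0,T;L^p_{\rm loc}(E))\cap L^p_{\rm loc}(0,T;W^{1,p}_{\rm loc}(E))$ such that
\begin{equation}\label{weak}
\int_K\phi(u)\varphi\dd x\Big|_{t_1}^{t_2}
+\int_{t_1}^{t_2}\!\!\int_K\big[-\phi(u)\varphi_t+\mathbf A(x,t,u,Du)\cdot D\varphi\big]
\dd x\dd t=0
\end{equation}
for all compact $K\subset E$, all $[t_1,t_2]\subset(0,T]$ and all non-negative $\varphi$
in $W^{1,p}_{\rm loc}(0,T;L^p(K))\cap L^p_{\rm loc}(0,T;W^{1,p}_o(K))$. We only need test
functions that do not depend on time. By continuity in time, every slice $u(\cdot,t)$ is
well defined, and a bound that holds a.e.\ in a cylinder holds a.e.\ on each of its slices.

\section{Some Technical Tools}

We take two inequalities for granted; see \cite[Section~4.5]{EG}. With $(f)_r$ the mean of
$f$ over $B_r$,
\begin{align}
\int_{B_r}|f-(f)_r|\dd x&\le\gm r\int_{B_r}|Df|\dd x,
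&&f\in W^{1,1}(B_r),\label{poincare}\\
\int_{B_r}|f|^p\dd x&\le\gm\,|\{f\ne0\}|^{\frac pN}\int_{B_r}|Df|^p\dd x,
&&f\in W^{1,p}_o(B_r).\label{sobolev}
\end{align}
The second is Sobolev's inequality $\|g\|_{N/(N-1)}\le\gm\|Dg\|_1$ for $g=|f|^p$, combined
with H\"older's inequality.

For $a\in\rr$ and $z\ge0$ put
\[
g_a(z)=(p-1)\int_z^\infty|a+r|^{p-2}(1-r)_+\dd r.
\]

\begin{lemma}\label{Lm:g}
For all $a\in\rr$ and $0\le z<z'\le1$,
\[
\gm^{-1}(z'-z)^{p+1}\le\frac{g_a(z)-g_a(z')}{(1+|a|)^{p-2}}\le\gm(z'-z)^\kappa.
\]
\end{lemma}

\begin{proof}
Every interval $I\subset[0,1]$ of length $\ell$ satisfies
\[
\gm^{-1}\ell^p\le(1+|a|)^{2-p}\int_I|a+r|^{p-2}\dd r\le\gm\ell^\kappa.
\]
For $|a|\ge2$ this holds because $\frac13(1+|a|)\le|a+r|\le1+|a|$ on $I$. For $|a|<2$ we
have $a+I\subset[-3,3]$. As $|r|^{p-2}$ is monotone in $|r|$, the integral then lies
between $3^{p-2}\ell$ and
$\int_{-\ell/2}^{\ell/2}|r|^{p-2}\dd r=\frac{2^{2-p}}{p-1}\ell^{p-1}$, and both $\ell$ and
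$\ell^{p-1}$ belong to $[\ell^p,\ell^\kappa]$.

For the upper bound of the lemma take $I=[z,z']$. For the lower bound take the left half
of $[z,z']$, where $1-r\ge\frac12(z'-z)$.
\end{proof}

Level sets will be measured with the probability measure on $B_2$ given by
\[
\mathrm d\sigma=\frac{\zeta_o^p\dd x}{\int_{B_2}\zeta_o^p\dd x},
\qquad\zeta_o(x)=\min\{1,2-|x|\}.
\]
De Giorgi's isoperimetric inequality then takes the following form.

\begin{lemma}\label{Lm:iso}
For each $\alpha\in(0,1)$ there is $c_\alpha>0$, depending only on $N,p,\alpha$, such that
every non-negative $w\in W^{1,p}(B_2)$ with $\sigma(\{w=0\})\ge\alpha$ and
$\sigma(\{w>\frac12\})\ge\alpha$ satisfies
\[
\sigma\big(\{0<w\le\tfrac12\}\big)^{p-1}\int_{B_2}|Dw|^p\dd\sigma\ge c_\alpha.
\]
\end{lemma}

\begin{proof}
Choose $r\in(1,2)$ with $\sigma(B_2\setminus B_r)\le\frac\alpha2$. On $B_r$ the density of
$\sigma$ lies between $(2-r)^p/|B_2|$ and $1/|B_1|$. Hence $f=\min\{w,\frac12\}$ takes each
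of the values $0$ and $\frac12$ on a subset of $B_r$ of Lebesgue measure at least
$\frac\alpha2|B_1|$. One of these values differs from $(f)_r$ by at least $\frac14$. By
\eqref{poincare},
\[
\tfrac\alpha8|B_1|\le\gm\int_{B_r}|Df|\dd x
\le\frac{\gm}{(2-r)^p}\int_{\{0<w\le\frac12\}}|Dw|\dd\sigma .
\]
H\"older's inequality gives the claim.
\end{proof}

\section{Energy Estimates}\label{S:energy}

We work with the equation in the form it takes after subtracting a lower bound and
rescaling. Let $S>0$, $a\in\rr$ and $\Theta>0$, with
\begin{equation}\label{Theta}
2^{-p}\le\frac{\Theta}{(1+|a|)^{p-2}}\le2^p.
\end{equation}
A \emph{normalized super-solution} in $B_2\times[0,S)$ is a non-negative function
\[
v\in C\big([0,S);L^p(B_2)\big)\cap L^p_{\rm loc}\big([0,S);W^{1,p}(B_2)\big)
\]
for which there is a measurable field $F$, with $F\cdot Dv\ge C_o|Dv|^p$ and
$|F|\le C_1|Dv|^{p-1}$, such that
\begin{equation}\label{super}
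\int_{B_2}\phi(a+v)\varphi\dd x\Big|_s^t
+\Theta\int_s^t\!\!\int_{B_2}F\cdot D\varphi\dd x\dd t'\ge0
\end{equation}
for all $0\le s<t<S$ and all non-negative $\varphi\in W_o^{1,p}(B_2)$. In this section and
the next, $v$ is such a function and all times lie in $[0,S)$. \emph{No constant in our
estimates depends on $a$, $\Theta$ or $S$.}

To a level $k\in(0,1]$ we attach a truncation, a time scale and an energy density:
\[
w_k=\Big(1-\frac vk\Big)_+,\qquad
\theta(k)=\bigg(\frac{1+|a|/k}{1+|a|}\bigg)^{p-2},\qquad
\Phi_k(z)=\frac{g_{a/k}(z)}{g_{a/k}(0)}.
\]
The function $\theta$ is continuous, $\theta(1)=1$, and
\begin{equation}\label{theta}
\frac{\theta(\delta k)}{\theta(k)}\ \text{ lies between $1$ and $\delta^{2-p}$}
\qquad\text{for }0<\delta\le1.
\end{equation}
Moreover $\Phi_k(0)=1$, $\Phi_k=0$ on $[1,\infty)$, and Lemma~\ref{Lm:g} gives
\begin{equation}\label{Phi}
\gm^{-1}(z'-z)^{p+1}\le\Phi_k(z)-\Phi_k(z')\le\gm(z'-z)^\kappa
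\qquad\text{for }0\le z<z'\le1.
\end{equation}

\begin{proposition}\label{Prop:energy}
Let $k\in(0,1]$ and $s\le t$, and let $\zeta\colon\overline{B_2}\to[0,1]$ be Lipschitz
and vanish on $\partial B_2$. Then
\begin{equation}\label{energy}
\int_{B_2}\zeta^p\Phi_k\Big(\frac vk\Big)\dd x\Big|_s^t
+\frac1{\gm\theta(k)}\int_s^t\!\!\int_{B_2}\zeta^p|Dw_k|^p\dd x\dd t'
\le\frac\gm{\theta(k)}\int_s^t\!\!\int_{B_2}w_k^p|D\zeta|^p\dd x\dd t'.
\end{equation}
\end{proposition}

\begin{proof}
For $y\ge0$ let
\[
G(y)=\int_y^\infty\phi'(a+r)(k-r)_+\dd r=k^pg_{a/k}(y/k),
\qquad\text{and put}\quad
\mathcal E(t)=\int_{B_2}\zeta^pG(v(\cdot,t))\dd x.
\]
Since $G$ is bounded and continuous, $\mathcal E$ is continuous, and we may assume $s>0$.
Since $(k-r)_+$ is non-increasing in $r$,
\[
G(y')-G(y)\le-(k-y')_+\big[\phi(a+y')-\phi(a+y)\big]\qquad\text{for all }y,y'\ge0.
\]
Let $0<h<s$, and let $F_h(\cdot,t')$ be the mean of $F$ over the times in $(t'-h,t')$. For
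a.e.\ $t'\in(s,t)$ we may use \eqref{super} on $[t'-h,t']$ with
$\varphi=\zeta^p(k-v(\cdot,t'))_+$. Together with the last inequality this gives
\[
\frac{\mathcal E(t')-\mathcal E(t'-h)}h
\le\Theta\int_{B_2\times\{t'\}}F_h\cdot D\big[\zeta^p(k-v)_+\big]\dd x.
\]
Integrate over $t'\in(s,t)$ and let $h\downarrow0$. The left side tends to
$\mathcal E(t)-\mathcal E(s)$, and $F_h\to F$ in $L^{p/(p-1)}(B_2\times(s,t))$. By the
bounds on $F$ and Young's inequality,
\begin{align*}
\mathcal E(t)-\mathcal E(s)
&\le\Theta k^p\int_s^t\!\!\int_{B_2}
\big[-C_o\zeta^p|Dw_k|^p+pC_1\zeta^{p-1}|Dw_k|^{p-1}w_k|D\zeta|\big]\dd x\dd t'\\
&\le\Theta k^p\int_s^t\!\!\int_{B_2}
\big[-\tfrac12C_o\zeta^p|Dw_k|^p+\gm w_k^p|D\zeta|^p\big]\dd x\dd t'.
\end{align*}
Now divide by $k^pg_{a/k}(0)$. By Lemma~\ref{Lm:g} with $z=0$, $z'=1$, and by
\eqref{Theta}, the number $g_{a/k}(0)$ lies between $\gm^{-1}\Theta\theta(k)$ and
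$\gm\Theta\theta(k)$.
\end{proof}

\section{Expansion of Positivity}\label{S:exp}

For $k\in(0,1]$ set
\[
m_k(t)=\sigma\big(\{v(\cdot,t)<k\}\big),\qquad
Y_k(t)=\int_{B_2}\Phi_k\Big(\frac{v(\cdot,t)}k\Big)\dd\sigma .
\]
Theorem~\ref{Thm} rests on the following statement.

\begin{proposition}\label{Prop:exp}
There are $S>0$ and $\eta\in(0,\frac14]$, depending only on the data, such that every
normalized super-solution in $B_2\times[0,S)$ with $m_1(0)\le\frac12$ satisfies
\[
v\ge2\eta\qquad\text{a.e.\ in }B_{1/2}\times(\tfrac12S,S).
\]
\end{proposition}

We prove it after three lemmas, in which $S$ is still arbitrary.

\begin{remark}
The equation enters this section only through \eqref{theta}--\eqref{energy}. These hold
also for non-negative super-solutions of $p$-Laplace type equations, with
$\theta(k)=k^{2-p}$ and $\Phi_k(z)=(1-z)_+^2$, which is the limit $|a|\to\infty$. So the
argument covers those equations too, and this is why their theory need not be quoted.
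\end{remark}

\subsection{Propagation of Positivity in Measure}

\begin{lemma}\label{Lm:prop}
For $k,\delta\in(0,1]$ and $s\le t$,
\begin{gather}
Y_k(t)+\frac1{\gm\theta(k)}\int_s^t\!\!\int_{B_2}|Dw_k|^p\dd\sigma\dd t'
\le Y_k(s)+\gm\frac{t-s}{\theta(k)},\label{Y}\\
m_{\delta k}(t)-\gm\delta^\kappa\le Y_k(t)
\le m_k(t)-\gm^{-1}\big[m_k(t)-m_{k/2}(t)\big],\label{Ym}\\
m_{\delta k}(t)\le m_k(s)+\gm\delta^\kappa+\gm\frac{t-s}{\theta(k)}.\label{m}
\end{gather}
\end{lemma}

\begin{proof}
Inequality \eqref{Y} is \eqref{energy} with $\zeta=\zeta_o$, since $0\le w_k\le1$. The
function $\Phi_k(v/k)$ has values in $[0,1]$ and vanishes where $v\ge k$. By \eqref{Phi}
with $z=0$, it is at least $1-\gm\delta^\kappa$ where $v<\delta k$, and at most
$1-\gm^{-1}$ where $v\ge k/2$. This proves \eqref{Ym}. Finally, \eqref{m} follows from
\eqref{Y} and \eqref{Ym}.
\end{proof}

\subsection{A Shrinking Lemma on Time Slices}
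By \eqref{m}, the measure grows by at most $\gm\eps$ during a time $\eps\theta(k)$, if the
level is lowered suitably. We show that it actually drops by $\eps$ if the level is
lowered once more. Otherwise the truncation at the intermediate level would stay close to
a characteristic function, and this would dissipate more energy than is available.

\begin{lemma}\label{Lm:shrink}
Given $\nu,\lambda\in(0,\frac14]$, there is $\eps_o\in(0,1)$, depending only on
$\nu,\lambda$ and the data, such that the following holds for $0<\eps\le\eps_o$ and
$\delta=\eps^{1/\kappa}$. If $k\in(0,1]$, $m\in[\nu,\frac34]$ and $m_k(s)\le m$, then
\[
m_{\delta^2k}(t)\le m-\eps\qquad\text{whenever}\quad
\lambda\eps\theta(k)\le t-s\le\eps\theta(k).
\]
\end{lemma}

\begin{proof}
Put $h=\delta k$ and $\ell=\lambda\eps^{p-\kappa}\theta(h)$. Then
\[
\ell\le\eps\theta(h)\qquad\text{and}\qquad\ell\le\lambda\eps\theta(k)\le t-s.
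\]
The first bound holds because $p-\kappa\ge1$. The second follows from \eqref{theta}: for
$p\le2$ we have $p-\kappa=1$ and $\theta(h)\le\theta(k)$, while for $p>2$ we have
$p-\kappa=p-1$, $\delta=\eps$ and $\theta(h)\le\eps^{2-p}\theta(k)$.

Suppose that $m_{\delta h}(t)>m-\eps$, and let $t'\in[t-\ell,t]\subset[s,t]$. Going forward
from $s$, \eqref{m} gives $m_h(t')\le m+\gm\eps$. Going backward from $t$, \eqref{Y} and
\eqref{Ym} at the level $h$ give
\[
Y_h(t')\ge Y_h(t)-\gm\eps\ge m_{\delta h}(t)-\gm\eps\ge m-\gm\eps.
\]
Thus
\begin{equation}\label{pinch}
m-\gm\eps\le Y_h\le m_h\le m+\gm\eps\qquad\text{on }[t-\ell,t].
\end{equation}
The upper bound in \eqref{Ym} now shows that $m_h-m_{h/2}\le\gm\eps$ on $[t-\ell,t]$. So if
$\eps_o$ is small, each slice of this interval satisfies
\begin{gather*}
\sigma(\{w_h=0\})=1-m_h\ge\tfrac\nu2,\qquad
\sigma(\{w_h>\tfrac12\})=m_{h/2}\ge\tfrac\nu2,\\
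\sigma(\{0<w_h\le\tfrac12\})=m_h-m_{h/2}\le\gm\eps.
\end{gather*}
By Lemma~\ref{Lm:iso}, $\int_{B_2}|Dw_h|^p\dd\sigma\ge c_{\nu/2}(\gm\eps)^{1-p}$ at a.e.\
such time. Insert this in \eqref{Y} on $[t-\ell,t]$ and use \eqref{pinch}:
\[
\frac{\ell}{\gm\theta(h)}\,c_{\nu/2}\,\eps^{1-p}
\le Y_h(t-\ell)-Y_h(t)+\gm\frac{\ell}{\theta(h)}\le\gm\eps.
\]
By the definition of $\ell$, this says $\lambda c_{\nu/2}\le\gm\eps^\kappa$, which is false
if $\eps_o$ is small enough.
\end{proof}

\subsection{A De Giorgi-type Lemma}
Here too the hypothesis involves only one time slice.

\begin{lemma}\label{Lm:DG}
Given $\lambda\in(0,\frac14]$, there are $\tau,\nu\in(0,\frac14]$, depending only on
$\lambda$ and the data, such that $k\in(0,1]$ and $m_k(s)\le\nu$ imply
\[
v(\cdot,t)\ge\tfrac12k\ \text{ a.e.\ in }B_{1/2}\qquad\text{whenever}\quad
\lambda\tau\theta(k)\le t-s\le\tau\theta(k).
\]
\end{lemma}

\begin{proof}
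Take $s$ as the origin and $\theta(k)$ as the unit of time, so that
$\lambda\tau\le t\le\tau$. By \eqref{theta}, the estimate \eqref{energy} then holds for all
levels in $[\frac12k,k]$ with $\theta$ replaced by $1$. For $j\ge0$ and $t'\in[0,t]$ put
$r_j=\frac12+2^{-j-1}$, $k_j=r_jk$ and
\[
A_j(t')=\frac{|\{v(\cdot,t')<k_j\}\cap B_{r_j}|}{|B_2|},\qquad
y_j(t')=A_j(t')+\int_{t'}^tA_j.
\]
Then $A_{j+1}\le A_j\le1$, and $A_0(0)\le m_k(0)\le\nu$ because $\zeta_o=1$ on $B_1$.

\emph{Step 1: a recursive inequality.} Let $\zeta_j$ be a cutoff function that equals $1$
on $B_{r_{j+1}}$ and $0$ outside $B_{r_j}$, with $|D\zeta_j|\le2^{j+2}$. Let
$f_j=\zeta_jw_{k_j}$. At the points of $B_{r_{j+1}}$ where $v<k_{j+1}$ we have
$f_j=1-v/k_j\ge2^{-j-2}$, and hence $\Phi_{k_j}(v/k_j)\ge\gm^{-1}2^{-(p+1)j}$ by
\eqref{Phi}. So \eqref{energy}, started at the time $t'$, gives
\begin{equation}\label{DG1}
2^{-(p+1)j}\sup_{[t',t]}A_{j+1}+\int_{t'}^t\!\int_{B_2}|Df_j|^p\le\gm2^{pj}y_j(t').
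\end{equation}
At a.e.\ time, \eqref{sobolev} gives
\[
A_{j+2}\le\gm2^{pj}\int_{B_2}f_{j+1}^p\dd x
\le\gm2^{pj}A_{j+1}^{\frac pN}\int_{B_2}|Df_{j+1}|^p\dd x.
\]
Integrate in time, and use \eqref{DG1} for $j$ and $j+1$ together with $y_{j+1}\le y_j$.
For some $b>1$ depending only on the data, we get
\begin{equation}\label{DG2}
\int_{t'}^tA_{j+2}\le b^{j+1}y_j(t')^{1+\frac pN}\qquad\text{for all }t'\in[0,t].
\end{equation}

\emph{Step 2: iteration.} Let $d_j=\tau(2b)^{-jN/p}$, where $\tau\le\frac14$ is fixed so
small that
\begin{equation}\label{DG3}
b^{j+1}(2d_j)^{1+\frac pN}
=\Big[2^{1+\frac pN}b\,(2b)^{\frac{2N}p}\tau^{\frac pN}\Big]2^{-j}d_{j+2}
\le2^{-j}d_{j+2}.
\end{equation}
Fix an even integer $J\ge0$ with $2^{1-J}<\lambda\tau$, and set $\nu=d_J$. For even $j$ we
construct times $s_j$, with $s_j=0$ for $j\le J$ and $s_j\le s_{j+2}\le s_j+2^{-j}$ for
$j\ge J$, such that
\begin{equation}\label{DG4}
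A_j(s_j)\le d_j\qquad\text{and}\qquad\int_{s_j}^tA_j\le d_j.
\end{equation}
Such times satisfy $s_j+2^{-j}\le2^{1-J}<t$ for $j\ge J$.

For $j=0$, \eqref{DG4} holds because $\nu\le d_0$ and $t\le\tau=d_0$. If it holds for $j$,
then \eqref{DG2} and \eqref{DG3} yield
\[
\int_{s_j}^tA_{j+2}\le2^{-j}d_{j+2}.
\]
This gives the second condition for $j+2$, for any $s_{j+2}\in[s_j,t]$. If $j\ge J$, it
also shows that the mean of $A_{j+2}$ over $[s_j,s_j+2^{-j}]$ is at most $d_{j+2}$, so some
$s_{j+2}$ in this interval satisfies the first condition. If $j<J$, the first condition
holds with $s_{j+2}=0$, since $A_{j+2}(0)\le\nu=d_J\le d_{j+2}$.

As $d_j\to0$, \eqref{DG4} shows that $v\ge\frac12k$ a.e.\ in $B_{1/2}\times(2^{1-J},t)$. By
continuity in time, the same holds on the slice $t$.
\end{proof}

\subsection{Proof of the Expansion of Positivity}\label{S:chain}

\begin{proof}[Proof of Proposition~\ref{Prop:exp}]
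All constants chosen in this proof depend only on the data. By \eqref{m} with $k=1$, there
are $k_0,T_o\in(0,1)$ such that
\[
m_{k_0}(s)\le\tfrac34\qquad\text{for all times }s\le T_o.
\]
Put $\lambda=\frac14T_o$. Take $\tau,\nu$ from Lemma~\ref{Lm:DG}, and then $\eps_o$ from
Lemma~\ref{Lm:shrink}. Fix an integer $n_o$ with $0<\eps:=1/n_o\le\min\{\eps_o,\tau\}$, and
set
\[
\delta=\eps^{1/\kappa},\qquad k_n=\delta^{2n}k_0,\qquad
L_n(k)=\eps\sum_{j=0}^{n-1}\theta(k_j)+\tau\theta(k).
\]
We claim that for $s\in[0,T_o]$, $n\ge n_o$, $0<k\le k_n$ and $\xi\in[\lambda,1]$,
\begin{equation}\label{chain}
t=s+\xi L_n(k)<S\quad\Longrightarrow\quad
v(\cdot,t)\ge\tfrac12k\ \text{ a.e.\ in }B_{1/2}.
\end{equation}
Indeed, let $t_0=s$ and $t_{j+1}=t_j+\xi\eps\theta(k_j)$. Lemma~\ref{Lm:shrink} and
induction give $m_{k_j}(t_j)\le\max\{\nu,\frac34-j\eps\}$ for $j\le n$. Hence
$m_k(t_n)\le m_{k_n}(t_n)\le\nu$. Since $t-t_n=\xi\tau\theta(k)$, Lemma~\ref{Lm:DG} proves
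\eqref{chain}.

It remains to choose $S$ so that every $t\in(\frac12S,S)$ has the form in \eqref{chain}
with $k\ge k_*$, where $k_*\in(0,1)$ depends only on the data. The proposition then holds
with $\eta=\frac14k_*$.

\emph{Case $p\le2$.} Here $\theta\le1$, so $L_{n_o}(k_{n_o})\le n_o\eps+\tau\le2$. Take
$S=T_o$, $n=n_o$, $k=k_{n_o}$ and $\xi=\lambda$. Then $s=t-\lambda L_n(k)$ lies in
$[0,T_o]$, because $\lambda L_n(k)\le\frac12T_o<t<T_o$.

\emph{Case $p>2$.} Here $\theta$ is non-increasing and $1\le\theta(k)\le k^{2-p}$. Take
$S=2k_{n_o}^{2-p}$, so that $L_{n_o}(k_{n_o})\le S<2t$. Since $L_n(k_n)\ge n\eps$, there is
a largest $n\ge n_o$ with $L_n(k_n)\le2t$, and $n\le2S/\eps$. From
$\eps\theta(k_n)\le\tau\theta(k_{n+1})$ we get
\[
2t<L_{n+1}(k_{n+1})=L_n(k_{n+1})+\eps\theta(k_n)\le2L_n(k_{n+1}).
\]
So $L_n(k_n)\le2t$ and $L_n(k_{n+1})>t$. By continuity, some $k\in[k_{n+1},k_n]$ satisfies
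$t\le L_n(k)\le2t$. Take $s=0$ and $\xi=t/L_n(k)\in[\frac12,1]$. The bound on $n$ gives
$k\ge\delta^{4S/\eps+2}k_0$.
\end{proof}

\section{Proof of Theorem~\ref{Thm}}

\subsection{The Proof Begins}
Let $S$ and $\eta$ be as in Proposition~\ref{Prop:exp}, and let $Q_R(z_o)\subset E_T$ with
$z_o=(x_o,t_o)$. To prove \eqref{decay}, we may assume that
$M_0:=\|u\|_{\infty,Q_R(z_o)}>0$. Put
\[
M_n=(1-\eta)^nM_0,\qquad\varrho_n=\frac{4^{-n}R}{2+S}.
\]
We shall find numbers $c_n$ such that the cylinders
\[
\mathcal Q_n=B_{2\varrho_n}(x_o)\times\big(t_o-S\Theta_n\varrho_n^p,\,t_o\big),
\qquad\Theta_n=\Big(1+\frac{|c_n|}{M_n}\Big)^{p-2},
\]
are nested and
\begin{equation}\label{induction}
|u-c_n|\le M_n\qquad\text{a.e.\ in }\mathcal Q_n.
\end{equation}
For $n=0$ take $c_0=0$. Then $\Theta_0=1$, $2\varrho_0<R$ and $S\varrho_0^p<R^p$. So
\eqref{induction} holds, and $\mathcal Q_0$ has compact closure in $E_T$.

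\subsection{Reduction of Oscillation}
Assume \eqref{induction} for some $n$. On $B_2\times[0,S)$ consider the two functions
\[
v_\pm(x,t)=1\pm\frac{u\big(x_o+\varrho_nx,\ t_o+\Theta_n\varrho_n^p(t-S)\big)-c_n}{M_n}.
\]
They take values in $[0,2]$, and $\pm u=M_n(a_\pm+v_\pm)$ with $a_\pm=\pm c_n/M_n-1$. A
change of variables in \eqref{weak} shows that $v_\pm$ satisfies \eqref{super} with
\[
a=a_\pm,\qquad\Theta=\Theta_n,\qquad F=\pm(\varrho_n/M_n)^{p-1}\mathbf A(\cdot,\cdot,u,Du).
\]
The bounds on $F$ follow from \eqref{structure}, as $Dv_\pm=\pm(\varrho_n/M_n)Du$. The
ratio of $1+|a_\pm|$ to $1+|c_n|/M_n$ lies in $[\frac12,2]$, and $|p-2|\le p$, so
\eqref{Theta} holds. Hence $v_+$ and $v_-$ are both normalized super-solutions.

Since $v_++v_-=2$, the sets $\{v_+(\cdot,0)<1\}$ and $\{v_-(\cdot,0)<1\}$ are disjoint.
Choose a sign for which the set has $\sigma$-measure at most $\frac12$. For this sign,
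Proposition~\ref{Prop:exp} gives $2\eta\le v_\pm\le2$ a.e.\ in
$B_{1/2}\times(\frac12S,S)$. With $c_{n+1}=c_n\pm\eta M_n$, this reads
\begin{equation}\label{reduced}
|u-c_{n+1}|\le M_{n+1}\qquad\text{a.e.\ in }
B_{2\varrho_{n+1}}(x_o)\times\big(t_o-\tfrac12S\Theta_n\varrho_n^p,\,t_o\big).
\end{equation}
Moreover, since $\eta\le\frac14$,
\[
\frac{1+|c_{n+1}|/M_{n+1}}{1+|c_n|/M_n}
=\frac1{1-\eta}\cdot\frac{M_{n+1}+|c_{n+1}|}{M_n+|c_n|}
\in\Big[\frac{1-2\eta}{1-\eta},\frac1{1-\eta}\Big]\subset\big[\tfrac12,2\big].
\]
Therefore
\begin{equation}\label{heights}
8^{-p}\le\frac{\Theta_{n+1}\varrho_{n+1}^p}{\Theta_n\varrho_n^p}\le2^{-p}.
\end{equation}
By the upper bound, $\mathcal Q_{n+1}$ is contained in the cylinder in \eqref{reduced}.
This completes the induction.

\subsection{The Proof Concluded}
Let $r_o=\min\{1,S\}\varrho_0$, and define $\beta\in(0,1)$ by $8^{-\beta}=1-\eta$. For
$0<r\le r_o$ choose $n$ with $8^{-n-1}r_o<r\le8^{-n}r_o$. By the lower bound in
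\eqref{heights}, $Q_r(z_o)$ is contained in $\mathcal Q_n$ up to a null set. Hence
\[
\essosc_{Q_r(z_o)}u\le2M_n=2M_0\,8^{-n\beta}\le2M_0\Big(\frac{8r}{r_o}\Big)^\beta.
\]
Since $R/r_o$ depends only on the data, this is \eqref{decay} for $r\le r_o$. For
$r_o<r\le R$, \eqref{decay} is trivial.

The means of $u$ over $Q_r(z)$ are continuous in $z$. As $r\downarrow0$ they converge to
$u$ in $L^1_{\rm loc}$, and by \eqref{decay} they are uniformly Cauchy on compact subsets
of $E_T$. Their limit is a continuous representative of $u$.

Finally, let $\mathcal K\subset E_T$ be compact and $R=\dist_p(\mathcal K;\Gamma)$, so that
$Q_R(z)\subset E_T$ for all $z\in\mathcal K$. Take distinct points
$z_i=(x_i,t_i)\in\mathcal K$ with $t_1\le t_2$, and put $r=|x_1-x_2|+|t_1-t_2|^{1/p}$. If
$r<R$, both points lie in the closure of $Q_r(z_2)$, and \eqref{decay} gives the estimate
of Theorem~\ref{Thm}. If $r\ge R$, that estimate holds with $\gm=2$. \qed

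\end{document}
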